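# PAC extensions with prescribed Galois groups, and projective pairs beyond PAC fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an infinite field $K$ is fully Hilbertian if and only if the absolute Galois groups of its PAC extensions are exactly the projective groups of rank at most $|K|$. This applies to all countable Hilbertian fields and all function fields, and it disproves a conjecture of Bary-Soroker and Jarden. We also extend Bary-Soroker's correspondence between PAC extensions and projective pairs to base fields whose absolute Galois group is not projective. These include all pseudo real closed and pseudo $p$-adically closed fields.

## 1. Introduction

Write $K_s$ for a separable closure of $K$ and $\mathrm{Gal}(K)=\mathrm{Gal}(K_s/K)$. Subgroups of profinite groups are closed. Homomorphisms, actions and cocycles are continuous, sections are homomorphisms, and free products are profinite.

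Following Jarden and Razon [JR], an extension $M/K$ is **PAC** if, for every absolutely irreducible $f\in M[T,X]$ with $\partial f/\partial X\ne0$, there are infinitely many $a\in K$ such that $f(a,X)$ has a root in $M$. Then $M$ is a PAC field, so $\mathrm{Gal}(M)$ is projective [FJ, Thm. 11.6.2].

We always assume $M\subseteq K_s$. This loses no Galois groups: for any PAC extension $M/K$, the field $M\cap K_s$ is PAC over $K$ and has the same absolute Galois group as $M$ [BS2, Thm. 4.2].

### Previous results

There are two basic questions. The following are the best answers known to me.

**Which groups $\mathrm{Gal}(M)$ occur over a given $K$?** Over a countable Hilbertian field, all free profinite groups of finite rank occur [JR]. Bary-Soroker proved that all projective groups of countable rank occur if $K$ is an *unbounded abelian extension* of a countable Hilbertian field [BS1, Thm. 1.2].

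For finitely generated $K$, Bary-Soroker and Jarden conjectured that only finitely generated groups occur [BJ, Conj. 7]. The thesis [BS3] asks whether an $\omega$-free group can occur in this case. It also records Razon's result that a field with an $\omega$-free PAC extension is Hilbertian. Algebraic extensions of $\mathbb Q$ that are $\omega$-free PAC fields are abundant [DF], but being PAC *over* $\mathbb Q$ is a stronger requirement.

**Which pairs $(\mathrm{Gal}(M),\mathrm{Gal}(K))$ occur?** If *$K$ is itself PAC*, then $M/K$ is PAC if and only if this pair is a projective pair, and every projective pair occurs [BS1, Thm. 1.1]. In this situation $\mathrm{Gal}(K)$ is projective. Problem 5.1 of [BS1] asks for a description when $K$ is not PAC.

### The groups

We use the fully Hilbertian fields of Bary-Soroker and Paran [BP], whose definition is recalled in §3. A countable field is fully Hilbertian if and only if it is Hilbertian. Every finitely generated transcendental extension of an arbitrary field is fully Hilbertian [BP, Thm. 1.2].

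**Theorem A.** *For a field $K$ of infinite cardinality $\kappa$, the following are equivalent.*

1. *$K$ is fully Hilbertian.*
2. *Let $P$ be projective of rank at most $\kappa$, and let $\Omega/K$ be a Galois extension generated by fewer than $\kappa$ elements. Then every homomorphism $P\to\mathrm{Gal}(\Omega/K)$ lifts to an embedding $P\to\mathrm{Gal}(K)$ such that the fixed field of the image is PAC over $K$.*
3. *The absolute Galois groups of the PAC extensions of $K$ are exactly the projective groups of rank at most $\kappa$.*
4. *$K$ has a PAC extension whose absolute Galois group is free of rank $\kappa$.*

Thus **the Bary-Soroker–Jarden conjecture fails for every infinite finitely generated field**, and the question in [BS3] has a positive answer.

Abelian extensions of Hilbertian fields are Hilbertian [FJ, Thm. 16.11.3], so Theorem A contains [BS1, Thm. 1.2]. It also gives the complete list of groups for fields such as $\mathbb Q$, $\mathbb F_p(t)$ and $\mathbb C(t)$.

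### The pairs

**Definition.** Let $\Gamma\le\Lambda$ be profinite groups. The pair $(\Gamma,\Lambda)$ is **semi-projective** if $\Gamma$ is projective and
$$H^1(\Lambda,A)\longrightarrow H^1(\Gamma,A)$$
is surjective for every finite, possibly nonabelian, $\Lambda$-group $A$.

For projective $\Lambda$, these are precisely the projective pairs of [BS1] (see §4). We need the following further terms.

- A field is **ample** if every smooth geometrically integral curve over it that has a rational point has infinitely many.
- Let $\mathcal F$ be a finite, possibly empty, set of fields, each equal to $\mathbb R$ or a finite extension of some $\mathbb Q_p$. Let $\mathcal K$ be the set of fields $K\subseteq E\subseteq K_s$ elementarily equivalent to a member of $\mathcal F$. We call $K$ **pseudo classically closed** if, for some $\mathcal F$, every smooth geometrically integral $K$-variety with an $E$-point for all $E\in\mathcal K$ has a $K$-point; see [HJP]. The choices $\mathcal F=\emptyset,\{\mathbb R\},\{\mathbb Q_p\}$ give the PAC, pseudo real closed and pseudo $p$-adically closed fields.
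- We call a field $E$ **section-closed** if every smooth geometrically integral curve $C/E$ for which $\mathrm{Gal}(E(C))\to\mathrm{Gal}(E)$ has a section has an $E$-point.
- A profinite group is **small** if it has finitely many open subgroups of each index. Finitely generated groups are small. In §5 we define **Mittag-Leffler** groups. They include projective groups, small groups, and finite free products of these.

**Theorem B.**

(a) *If $K$ is ample and $M/K$ is PAC, then $(\mathrm{Gal}(M),\mathrm{Gal}(K))$ is semi-projective.*

(b) *Suppose that $K$ is pseudo classically closed, or that $K$ is section-closed and $\mathrm{Gal}(K)$ is Mittag-Leffler. Then $K$ is ample, and a separable algebraic extension $M/K$ is PAC if and only if $(\mathrm{Gal}(M),\mathrm{Gal}(K))$ is semi-projective.*

(c) *Let $\Lambda$ be a Mittag-Leffler absolute Galois group, or the absolute Galois group of a pseudo classically closed field. A pair $(\Gamma,\Lambda)$ arises from a PAC extension of an ample field if and only if it is semi-projective.*

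(d) *If $\Lambda$ is any absolute Galois group and $\Gamma$ is a projective free factor of $\Lambda$, then $(\Gamma,\Lambda)$ arises from a PAC extension of an ample field.*

Every projective group is the absolute Galois group of a PAC field [FJ, Cor. 23.1.2]. Hence the case $\mathcal F=\emptyset$ of (b) gives back the correspondence of [BS1, Thm. 1.1]. By [HJ1, HJ2], part (c) covers all real projective and $p$-adically projective groups. For small groups the answer is more explicit.

**Corollary C.** *Let $\Gamma\le\Lambda$ with $\Lambda$ small. Then $(\Gamma,\Lambda)$ arises from a PAC extension of an ample field if and only if the following hold:*

- *$\Lambda$ is an absolute Galois group and $\Gamma$ is projective;*
- *the natural map $\Gamma*\Lambda\to\Lambda$ has a section whose restriction to $\Gamma$ is the inclusion of the first factor.*

*In that case $\Lambda=N\rtimes\Gamma$ for some normal subgroup $N$.*

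Part (a) of Theorem B is essentially the argument of [BS1], used with the full strength of Pop's theorem. The new results are Theorem A, Theorem B(b)–(d) and Corollary C. They do not settle [BS1, Problem 5.1] for arbitrary $K$; §8 explains two obstacles.

## 2. Covers and twists

This section recalls the twisting method; see [D] and [BS2, §3].

Fix $K$ and a separable closure $K(t)_s\supseteq K_s$. A **cover** is a finite Galois extension $F/K(t)$ inside $K(t)_s$. To it we attach
$$H=\mathrm{Gal}(F/K(t)),\qquad L=F\cap K_s,\qquad N=\mathrm{Gal}(F/L(t)).$$
The extension $F/L$ is regular.

For $K\subseteq E\subseteq K_s$, an **$E$-solution** of $F$ is a homomorphism $\theta:\mathrm{Gal}(E)\to H$ with $\theta(\sigma)|_L=\sigma|_L$ for all $\sigma$. Since $FK_s=F\otimes_LK_s$, the rule $\sigma\mapsto\theta(\sigma)\otimes\sigma$ identifies $E$-solutions with sections of
$$\mathrm{Gal}(FK_s/E(t))\to\mathrm{Gal}(E).$$

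Choose $0\neq g\in K[t]$ such that the integral closure $R$ of $K[t,1/g]$ in $F$ is étale over $K[t,1/g]$. Replacing $g$ by a multiple discards only finitely many points below. We may therefore assume that $R$ contains any given finite subset of $F$.

A **point** is an $L$-algebra homomorphism $x:R\to K_s$. Every $a\in K$ with $g(a)\ne0$ equals $x(t)$ for some point $x$. The group $H$ acts simply transitively on the $K$-homomorphisms $R\to K_s$ sending $t$ to $a$. So there is a unique $K$-solution $\theta=\theta_x$ satisfying
$$\sigma\circ x=x\circ\theta(\sigma)\tag{1}$$
for all $\sigma\in\mathrm{Gal}(K)$. Its kernel is $\mathrm{Gal}(F_a)$, where the field $F_a=x(R)$ depends only on $a$.

Given an $E$-solution $\theta$, let $\mathrm{Gal}(E)$ act on $R\otimes_LK_s$ by $\theta(\sigma)\otimes\sigma$. Let $X_\theta$ be the spectrum of the ring of invariants. Galois descent gives the following facts.

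- $X_\theta$ is a smooth geometrically integral $E$-curve, finite étale over $\operatorname{Spec}E[t,1/g]$.
- Its function field is the fixed field in $FK_s$ of the automorphisms $\theta(\sigma)\otimes\sigma$.
- For $E\subseteq E'\subseteq K_s$, the set $X_\theta(E')$ consists of the points $x$ that satisfy (1) for all $\sigma\in\mathrm{Gal}(E')$.

The next lemma is Bary-Soroker's lifting property [BS2].

**Lemma 2.1.** *Let $M/K$ be PAC and let $\eta$ be an $M$-solution of a cover. Then $\eta=\theta_x|_{\mathrm{Gal}(M)}$ for some point $x$ with $x(t)\in K$.*

*Proof.* A primitive element of $M(X_\eta)/M(t)$ gives a plane model $f(t,y)=0$ of $X_\eta$, with $f$ absolutely irreducible and separable in its second variable. This model has infinitely many $M$-points with first coordinate in $K$. All but finitely many come from points $x\in X_\eta(M)$. For such $x$, both $\eta$ and $\theta_x$ satisfy (1) on $\mathrm{Gal}(M)$, so they agree there. ∎

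## 3. Proof of Theorem A

By [BP, Thm. 1.1], a field $K$ of infinite cardinality $\kappa$ is **fully Hilbertian** if and only if the following holds. For every cover $F$ there are $\kappa$ elements $a\in K$ such that $[F_a:K]=[F:K(t)]$ and the fields $F_a$ are linearly disjoint over $L$.

Call a Galois extension of $K$ **short** if it is generated by fewer than $\kappa$ elements. For countable $K$ this means finite. A short extension has fewer than $\kappa$ finite subextensions.

**Lemma 3.1.** *Let $K$ be fully Hilbertian and let $\Omega/K$ be short.*

(i) *If $f\in\Omega[T,X]$ is absolutely irreducible and $\partial f/\partial X\neq0$, then $f(a,X)$ is separable and irreducible over $\Omega$ for infinitely many $a\in K$.*

(ii) *For each $n$, there is a Galois extension of $K$ with group $S_n$ that is linearly disjoint from $\Omega$.*

*Proof.* Take any cover $F$, and $\kappa$ elements $a$ as in the definition. Those fields $F_a\cap\Omega L$ that differ from $L$ are pairwise distinct, by linear disjointness. Since $\Omega L$ is short, there are fewer than $\kappa$ of them. So $F_a\cap\Omega L=L$ for infinitely many of the chosen $a$. For a point $x$ above such an $a$, the map $\theta_x$ identifies $\mathrm{Gal}(F_a/L)$ with $N$, and therefore
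$$\theta_x(\mathrm{Gal}(\Omega L))=N.\tag{2}$$

For (i), let $F$ contain the coefficients of $f$ and the roots $y_1,\dots,y_d$ of $f(t,X)$. Arrange that the $y_i$ lie in $R$, and that their differences and the leading coefficient of $f(t,X)$ are units of $R$. Then the $x(y_i)$ are the $d$ distinct roots of $f(a,X)$. Since $f$ is absolutely irreducible, $N$ is transitive on the $y_i$. By (1) and (2), $\mathrm{Gal}(\Omega L)$ is transitive on the $x(y_i)$.

For (ii), apply (2) to a cover with $L=K$ and $H=S_n$. Such a cover exists by [FJ, Example 16.2.5 and Prop. 16.2.8]. ∎

### (1) implies (2)

We build the embedding by transfinite recursion. For related constructions of PAC fields, compare [JS] and [DF]. We use the fact that a homomorphism from a projective group lifts through every epimorphism of profinite groups [FJ, Lemma 22.3.2].

An **approximation** is a pair $(\Omega,\varphi)$ with $\Omega/K$ short and $\varphi:P\to\mathrm{Gal}(\Omega/K)$ a homomorphism. We say that $(\Omega',\varphi')$ **extends** it if $\Omega\subseteq\Omega'$ and $\varphi'$ lifts $\varphi$.

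We describe two kinds of task. Each extends a given approximation and enlarges its field by a finite extension.

**Task $U$**, for an open normal subgroup $U$ of $P$. Choose $\rho:P\to S_n$ with kernel $U$. By Lemma 3.1(ii), there is an $S_n$-extension $K'/K$ linearly disjoint from $\Omega$. Put $\Omega'=\Omega K'$ and
$$\varphi'=(\varphi,\rho):P\to\mathrm{Gal}(\Omega/K)\times S_n=\mathrm{Gal}(\Omega'/K).$$
Then $\ker\varphi'\le U$.

**Task $(f,S)$**, for a finite set $S\subset K$ and an absolutely irreducible $f\in K_s[T,X]$ with $\partial f/\partial X\ne0$. First adjoin to $\Omega$ the coefficients of $f$ and their conjugates, and lift $\varphi$ by projectivity. Call the result $(\Omega,\varphi)$ again, and let $E\subseteq\Omega$ be the fixed field of $\varphi(P)$. If $f\notin E[T,X]$, the task ends.

Otherwise, Lemma 3.1(i) gives $a\in K\smallsetminus S$ with $f(a,X)$ separable and irreducible over $\Omega$. Let $b$ be a root, and let $\Omega'$ be the Galois closure of $\Omega(b)/K$. The fields $E(b)$ and $\Omega$ are linearly disjoint over $E$, so the restriction map
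$$\mathrm{Gal}(\Omega'/E(b))\longrightarrow\mathrm{Gal}(\Omega/E)=\varphi(P)$$
is surjective. Lift $\varphi$ through it to $\varphi'$. Then $\varphi'(P)$ fixes $b$.

**The recursion.** The group $P$ has at most $\kappa$ open subgroups, and $|K_s|=\kappa$. So the tasks can be indexed by the ordinals $\alpha<\kappa$. Start from the approximation given in (2) and perform the tasks in order. At limit ordinals, take the union of the fields and the inverse limit of the homomorphisms.

The field at stage $\alpha$ is generated over the initial field by finitely many elements if $\alpha$ is finite, and by at most $|\alpha|$ elements otherwise. It is therefore short for every $\alpha<\kappa$, and the recursion can continue.

The union of all the fields is $K_s$, because $X-z$ occurs in a task for every $z\in K_s$. We obtain a lift $\iota:P\to\mathrm{Gal}(K)$ of the given homomorphism. The tasks $U$ make $\iota$ injective.

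Let $M$ be the fixed field of $\iota(P)$. Let $f\in M[T,X]$ be absolutely irreducible with $\partial f/\partial X\ne0$, and let $S\subset K$ be finite. During task $(f,S)$, the map $\varphi$ was the composite of $\iota$ with restriction to $\Omega$. Hence $\varphi(P)$ fixed the coefficients of $f$. The task therefore produced $a\in K\smallsetminus S$ and a root $b$ of $f(a,X)$ fixed by $\iota(P)$, so $b\in M$. Thus $M/K$ is PAC.

### (2) implies (3), and (3) implies (4)

Taking $\Omega=K$ in (2) realizes every projective group of rank at most $\kappa$. Conversely, if $M/K$ is PAC, then $\mathrm{Gal}(M)$ is projective of rank at most $|M|=\kappa$. This gives (3). Free profinite groups are projective, so (3) implies (4).

### (4) implies (1)

Let $M/K$ be PAC, with $\mathrm{Gal}(M)$ free on a set $B$ of cardinality $\kappa$ converging to $1$. Let $F$ be a cover. If $N=1$ there is nothing to prove, so assume $N\ne1$.

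The set $B_0$ of elements of $B$ that act nontrivially on $L$ is finite. Choose distinct elements $e_{i,n}\in B\smallsetminus B_0$ for $i<\kappa$ and $n\in N$. For each $i$, define an $M$-solution $\eta_i$ on the basis as follows:

- each $e\in B_0$ goes to a lift of $e|_L$ in $H$;
- $e_{i,n}$ goes to $n$, for each $n\in N$;
- all other elements of $B$ go to $1$.

By Lemma 2.1, $\eta_i$ extends to $\theta_i=\theta_{x_i}$ with $a_i=x_i(t)\in K$.

The elements $e_{i,n}$ lie in $\mathrm{Gal}(L)$. Hence, for distinct $i_1,\dots,i_r$, the map
$$(\theta_{i_1},\dots,\theta_{i_r}):\mathrm{Gal}(L)\to N^r$$
is surjective. It follows that $[F_{a_i}:L]=|N|$ and that the $F_{a_i}$ are linearly disjoint over $L$. As $N\neq1$, the $a_i$ are distinct. So $K$ is fully Hilbertian. ∎

**Remark 3.2.** For $K=\mathbb Q$, Hilbert's irreducibility theorem allows $a\in\mathbb Z$ in Lemma 3.1(i). So every projective group of at most countable rank is the absolute Galois group of an algebraic extension of $\mathbb Q$ that is PAC over $\mathbb Z$ in the sense of [JR].

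## 4. Semi-projective pairs

A cocycle $\Gamma\to A$ that is cohomologous to the restriction of a cocycle on $\Lambda$ is itself such a restriction. So the cohomological condition in the definition says that every cocycle $\Gamma\to A$ extends to $\Lambda$.

**Lemma 4.1.** *Let $(\Gamma,\Lambda)$ be semi-projective, and let $\beta:G\to B$ be a homomorphism of profinite groups with finite kernel. Let $\theta_0:\Lambda\to G$ and $\eta:\Gamma\to G$ be homomorphisms with $\beta\eta=\beta\theta_0|_\Gamma$. Then $\eta$ extends to a homomorphism $\theta:\Lambda\to G$ with $\beta\theta=\beta\theta_0$.*

*Proof.* Let $\Lambda$ act on $\ker\beta$ by conjugation through $\theta_0$. The map $\gamma\mapsto\eta(\gamma)\theta_0(\gamma)^{-1}$ is a cocycle on $\Gamma$. Extend it to a cocycle $c$ on $\Lambda$, and put $\theta(\lambda)=c(\lambda)\theta_0(\lambda)$. ∎

To compare with [BS1], suppose that $\Lambda$ is projective. Then both halves of any finite double embedding problem have weak solutions. If the pair is semi-projective, Lemma 4.1 gives compatible ones, so the pair is projective. The converse is the lifting property of projective pairs [BS1, Prop. 2.10], applied to $A\rtimes\Lambda\to\Lambda$.

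**Proof of Theorem B(a).** We use Pop's theorem [P, Main Theorem A]. It says that if $K$ is ample, $L/K$ is finite Galois, and $\mathrm{Gal}(L/K)$ acts on a finite group $A$, then there is a cover $F$ with $F\cap K_s=L$ and $H\cong A\rtimes\mathrm{Gal}(L/K)$, compatibly with the projections to $\mathrm{Gal}(L/K)$.

Let $A$ be a finite $\mathrm{Gal}(K)$-group and let $c:\mathrm{Gal}(M)\to A$ be a cocycle. Choose $L$ such that $\mathrm{Gal}(L)$ acts trivially on $A$, and take $F$ as above. Then $\gamma\mapsto(c(\gamma),\gamma|_L)$ is an $M$-solution. By Lemma 2.1 it extends to a $K$-solution, whose first coordinate is a cocycle extending $c$. Finally, $\mathrm{Gal}(M)$ is projective because $M$ is PAC. ∎

For the converse we use the following criterion.

**Lemma 4.2.** *Let $K\subseteq M\subseteq K_s$, with $\Gamma=\mathrm{Gal}(M)$ projective. Suppose that for every section $s$ of $\mathrm{Gal}(M(t))\to\Gamma$ and every cover $F$, there is a $K$-solution $\theta$ of $F$ such that $X_\theta(K)$ is infinite and $\theta(\gamma)=s(\gamma)|_F$ for all $\gamma\in\Gamma$. Then $M/K$ is PAC.*

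*Proof.* Let $f\in M[T,X]$ be absolutely irreducible with $\partial f/\partial X\ne0$, and let $y\in K(t)_s$ be a root of $f(t,X)$. The extension $M(t,y)/M$ is regular, so $\mathrm{Gal}(M(t,y))\to\Gamma$ is surjective. It has a section $s$ because $\Gamma$ is projective.

Take a cover $F$ containing $y$ and the coefficients of $f$, with $y\in R$. Take $\theta$ as in the hypothesis. For $x\in X_\theta(K)$, put $a=x(t)\in K$ and $b=x(y)$. Then $f(a,b)=0$, since $x$ is $L$-linear. For $\gamma\in\Gamma$, equation (1) gives
$$\gamma(b)=x(s(\gamma)y)=x(y)=b,$$
so $b\in M$. Only finitely many $x$ lie above each $a$, so infinitely many $a$ occur. ∎

Over a PAC field, every curve $X_\theta$ has rational points. Over other fields this can fail. We will ensure that points exist by extending the solution on a larger cover first.

**Definition.** Let $F\subseteq F'$ be covers and $K\subseteq E\subseteq K_s$. We say that $F'$ **controls $F$ over $E$** if $X_\theta(E)$ is infinite for every $E$-solution $\theta$ of $F$ that lifts to an $E$-solution of $F'$.

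If $F'$ controls $F$ over $E$, then so does every cover containing $F'$.

**Proposition 4.3.** *Let $K$ be infinite, and suppose that every cover is controlled over $K$ by some cover. If $(\mathrm{Gal}(M),\mathrm{Gal}(K))$ is semi-projective, then $M/K$ is PAC.*

*Proof.* Let $s$ and $F$ be as in Lemma 4.2, and let $F'$ control $F$ over $K$. Since $K$ is infinite, $F'$ has a $K$-solution $\theta_0$ coming from a point. Apply Lemma 4.1 to the restriction map
$$\mathrm{Gal}(F'/K(t))\to\mathrm{Gal}((F'\cap K_s)/K).$$
It extends the $M$-solution $\gamma\mapsto s(\gamma)|_{F'}$ to a $K$-solution of $F'$. The induced $K$-solution $\theta$ of $F$ has $X_\theta(K)$ infinite, so Lemma 4.2 applies. ∎

## 5. Section-closed fields

If $E$ is section-closed and $\mathrm{Gal}(E(C))\to\mathrm{Gal}(E)$ has a section, then $C(E)$ is infinite. Indeed, the definition applies to every nonempty open subset of $C$.

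**Lemma 5.1.** *If a smooth geometrically integral curve $C$ over a field $E$ has an $E$-point, then $\mathrm{Gal}(E(C))\to\mathrm{Gal}(E)$ has a section. In particular, section-closed fields are ample.*

*Proof.* This is standard. The point gives an $E$-embedding $E(C)\to E((u))$, so it suffices to split $\mathrm{Gal}(E((u)))\to\mathrm{Gal}(E)$.

A compatible system of roots $u^{1/n}$, for $n$ invertible in $E$, gives a section into the tame quotient. In characteristic $0$ this finishes the proof. In characteristic $p$, wild inertia is a pro-$p$ group and $\mathrm{cd}_p\mathrm{Gal}(E)\le1$, so the section lifts [S, I.3.4 and II.2.2]. ∎

**Lemma 5.2.** *Every absolute Galois group is the absolute Galois group of a section-closed field.*

*Proof.* Call $E'/E$ **neutral** if it is regular and $\mathrm{Gal}(E')\to\mathrm{Gal}(E)$ is an isomorphism. Equivalently, it is regular and $E'_s=E'E_s$. Neutrality is preserved in towers and in unions of chains. If $s$ is a section of $\mathrm{Gal}(E(C))\to\mathrm{Gal}(E)$, the fixed field of its image is a neutral extension of $E$. It contains $E(C)$, so $C$ has a point over it.

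Given a field $k$, well-order the isomorphism classes of smooth geometrically integral $k$-curves. Run through them, building a chain of neutral extensions and taking unions at limit stages. At the step for $C$, let $E$ be the current field. If $\mathrm{Gal}(E(C))\to\mathrm{Gal}(E)$ has a section, pass to the fixed field of its image. Otherwise keep $E$. Call the union of this chain $k^+$.

Put $k_0=k$, $k_{n+1}=k_n^+$ and $K=\bigcup_n k_n$. Then $\mathrm{Gal}(K)\cong\mathrm{Gal}(k)$.

Suppose that $\mathrm{Gal}(K(C))\to\mathrm{Gal}(K)$ has a section. The curve $C$ descends to a curve $C_0$ over some $k_n$. Let $E$ be the current field at the step for $C_0$ in the construction of $k_{n+1}$. The composite
$$\mathrm{Gal}(E)\cong\mathrm{Gal}(K)\to\mathrm{Gal}(K(C))\to\mathrm{Gal}(E(C_0))$$
is a section. So a point of $C_0$ was adjoined at that step, and $C(K)\neq\emptyset$. ∎

For an epimorphism $\pi:G\to\Lambda$ of profinite groups, let $\mathcal N(\pi)$ be the set of open subgroups of $\ker\pi$ that are normal in $G$. These form a basis of neighbourhoods of $1$ in $\ker\pi$.

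**Definition.** The group $\Lambda$ is **Mittag-Leffler** if for every such $\pi$ and every $V\in\mathcal N(\pi)$, there is $V'\le V$ in $\mathcal N(\pi)$ with the following property. Every section of $G/V\to\Lambda$ that lifts to a section of $G/V'\to\Lambda$ also lifts to a section of $\pi$.

**Lemma 5.3.** *Projective groups and small groups are Mittag-Leffler. So is the free product of two Mittag-Leffler groups.*

*Proof.* If $\Lambda$ is projective, take $V'=V$.

Let $\Lambda$ be small, and let $\Sigma_V$ be the set of sections of $G/V\to\Lambda$. Choose an open normal subgroup $O$ of $G$ with $O\cap\ker\pi=V$. Then $G/V$ embeds in $G/O\times\Lambda$. So $\Sigma_V$ injects into the finite set $\mathrm{Hom}(\Lambda,G/O)$.

The images of the sets $\Sigma_{V'}$ in $\Sigma_V$, for $V'\le V$, form a downward directed family of finite sets. Choose $V'$ giving its least member. An element of this image lifts to every level. An inverse limit of nonempty finite sets is nonempty, so the element lifts to a section of $\pi$.

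Finally, let $\Lambda=\Lambda_1*\Lambda_2$ with both factors Mittag-Leffler. Apply the definition to $\pi^{-1}(\Lambda_i)\to\Lambda_i$ and $V$, obtaining $V_i$. Choose $V'\in\mathcal N(\pi)$ inside $V_1\cap V_2$. If a section of $G/V\to\Lambda$ lifts to $G/V'$, then its restriction to each $\Lambda_i$ lifts to $G$. These two lifts define the required lift on $\Lambda$. ∎

**Lemma 5.4.** *Let $K\subseteq E\subseteq K_s$ with $E$ section-closed, and let $F/K(t)$ be a cover.*

(i) *If an $E$-solution $\theta$ of $F$ is induced by a section of $\pi:\mathrm{Gal}(E(t))\to\mathrm{Gal}(E)$, then $X_\theta(E)$ is infinite.*

(ii) *If $\mathrm{Gal}(E)$ is Mittag-Leffler, then some cover controls $F$ over $E$.*

*Proof.* (i) Let $s$ be the section. Then $s(\sigma)$ acts on $FK_s$ as $\theta(\sigma)\otimes\sigma$, so it fixes $E(X_\theta)$. Hence $s$ is a section of $\mathrm{Gal}(E(X_\theta))\to\mathrm{Gal}(E)$.

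(ii) As $F'$ runs over the covers, the groups $\mathrm{Gal}(F'K_s)$ lie in $\mathcal N(\pi)$ and form a basis of neighbourhoods of $1$ in $\ker\pi$. Apply the Mittag-Leffler property to $V=\mathrm{Gal}(FK_s)$, and choose $F'\supseteq F$ with $\mathrm{Gal}(F'K_s)\le V'$. An $E$-solution of $F$ that lifts to $F'$ is then induced by a section of $\pi$. Now apply (i). ∎

## 6. Pseudo classically closed fields

Let $\mathbb F$ be $\mathbb R$ or a finite extension of $\mathbb Q_p$. Here "$p$-adically closed" means elementarily equivalent to some finite extension of $\mathbb Q_p$. We use three known facts.

- **(L1)** $\mathrm{Gal}(\mathbb F)$ is small. Consequently, $E\equiv\mathbb F$ implies $\mathrm{Gal}(E)\cong\mathrm{Gal}(\mathbb F)$ [FJ, Prop. 20.4.6].
- **(L2)** A field whose absolute Galois group is isomorphic to $\mathrm{Gal}(\mathbb F)$ is real closed or $p$-adically closed. The real case is due to Artin and Schreier. The $p$-adic case is [K1, Thm. 4.1], proved independently in [E] for odd $p$; both build on work of Pop.
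- **(L3)** A relatively algebraically closed subfield of a real closed or $p$-adically closed field is an elementary subfield (Tarski; [PR, Thms. 3.4 and 5.1]).

The proof of the next lemma is Koenigsmann's argument from [K2].

**Lemma 6.1.** *Every field $E\equiv\mathbb F$ is section-closed.*

*Proof.* Let $E'$ be the fixed field of the image of a section of $\mathrm{Gal}(E(C))\to\mathrm{Gal}(E)$. Then $E$ is algebraically closed in $E'$, and $\mathrm{Gal}(E')\cong\mathrm{Gal}(\mathbb F)$ by (L1). By (L2) and (L3), $E$ is an elementary subfield of $E'$. Since $C(E')\ne\emptyset$, also $C(E)\ne\emptyset$. ∎

**Proposition 6.2.** *Let $K$ be any field and $F/K(t)$ a cover. Put*
$$\mathcal K_{\mathbb F}=\{E: K\subseteq E\subseteq K_s,\ E\equiv\mathbb F\}.$$
*There is a single cover that controls $F$ over every $E\in\mathcal K_{\mathbb F}$.*

*Proof.* We may assume $\mathcal K_{\mathbb F}\neq\emptyset$, so $K$ has characteristic $0$. Give $\mathcal K_{\mathbb F}$ the topology induced from $\{0,1\}^{K_s}$. The sets $\{E':E'\cap\Omega=E\cap\Omega\}$, for $\Omega/K$ finite Galois, form a basis of open neighbourhoods of $E$.

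*Step 1: $\mathcal K_{\mathbb F}$ is compact.* This is known (cf. [HJP]), and the proof is short. An ultrafilter $\mathcal U$ on $\mathcal K_{\mathbb F}$ converges in $\{0,1\}^{K_s}$ to the field
$$E_\infty=\{z\in K_s:z\in E\text{ for }\mathcal U\text{-almost all }E\}.$$
A nonzero polynomial over $K$ has finitely many roots. Hence the diagonal map identifies $E_\infty$ with the algebraic closure of $K$ in the ultraproduct $\prod E/\mathcal U$. By Łoś's theorem and (L3), $E_\infty\equiv\mathbb F$.

*Step 2: control is an open condition.* Suppose that $F'$ controls $F$ over $E\in\mathcal K_{\mathbb F}$. Write $H'=\mathrm{Gal}(F'/K(t))$ and $L'=F'\cap K_s$. By (L1), the set $\mathrm{Hom}(\mathrm{Gal}(E),H')$ is finite.

For each $E$-solution $\theta'$ of $F'$, let $\theta$ be the induced solution of $F$, and choose $x_{\theta'}\in X_\theta(E)$. Choose a finite Galois extension $\Omega/K$ such that:

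- $\Omega$ contains $L'$ and all the images $x_{\theta'}(R)$;
- every homomorphism $\mathrm{Gal}(E)\to H'$ factors through $D=\mathrm{Gal}(\Omega/E\cap\Omega)$.

Let $E'\in\mathcal K_{\mathbb F}$ satisfy $E'\cap\Omega=E\cap\Omega$. Then $\mathrm{Gal}(E')$ also maps onto $D$. By (L1),
$$|\mathrm{Hom}(D,H')|=|\mathrm{Hom}(\mathrm{Gal}(E),H')|=|\mathrm{Hom}(\mathrm{Gal}(E'),H')|.$$
So every homomorphism $\mathrm{Gal}(E')\to H'$ factors through $D$ as well.

Now let $\psi'$ be an $E'$-solution of $F'$, inducing $\psi$ on $F$. It comes from a homomorphism $D\to H'$. Since $L'\subseteq\Omega$, this homomorphism also defines an $E$-solution $\theta'$. For $x=x_{\theta'}$, equation (1) depends only on the image of $\sigma$ in $D$. Therefore $x\in X_\psi(E')$.

The field $E'$ is ample by Lemmas 6.1 and 5.1, so $X_\psi(E')$ is infinite. Thus $F'$ controls $F$ over $E'$.

*Step 3: conclusion.* By (L1) and Lemmas 6.1, 5.3 and 5.4, for each $E\in\mathcal K_{\mathbb F}$ some cover controls $F$ over $E$. By Steps 1 and 2, finitely many covers suffice for all $E$. Take their compositum. ∎

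**Corollary 6.3.** *A pseudo classically closed field $K$ is ample, and every cover is controlled over $K$ by some cover.*

*Proof.* Let $\mathcal F$ and $\mathcal K$ be as in the definition. Suppose a smooth geometrically integral $K$-curve has infinitely many $E$-points for every $E\in\mathcal K$. Then each of its nonempty open subsets has a $K$-point, so the curve has infinitely many $K$-points. Since every $E\in\mathcal K$ is ample, this shows that $K$ is ample.

Given $F$, Proposition 6.2 and the finiteness of $\mathcal F$ give a cover $F'\supseteq F$ that controls $F$ over all $E\in\mathcal K$. If a $K$-solution $\theta$ of $F$ lifts to $F'$, then so does each $\theta|_{\mathrm{Gal}(E)}$. Thus $X_\theta(E)$ is infinite for all $E\in\mathcal K$, and hence $X_\theta(K)$ is infinite. ∎

## 7. Proofs of Theorem B(b)–(d) and Corollary C

**Theorem B(b).** In both cases $K$ is ample, hence infinite, and every cover is controlled over $K$ by some cover. This follows from Corollary 6.3 in the first case, and from Lemmas 5.1 and 5.4 in the second. Now apply Theorem B(a) and Proposition 4.3. ∎

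**Theorem B(c).** Necessity is part (a). For sufficiency, choose a field $K$ as in (b) with $\mathrm{Gal}(K)\cong\Lambda$. In the Mittag-Leffler case, Lemma 5.2 provides one. By (b), the fixed field of $\Gamma$ is PAC over $K$. ∎

**Theorem B(d).** Write $\Lambda=\Gamma*\Lambda_0$. By Lemmas 5.2 and 5.1, we may assume $\Lambda=\mathrm{Gal}(K)$ with $K$ section-closed and ample. Let $M$ be the fixed field of $\Gamma$.

By Lemma 5.1, the map $\pi:\mathrm{Gal}(K(t))\to\Lambda$ has a section $s_0$. Let $s$ be any section of $\mathrm{Gal}(M(t))\to\Gamma$. The maps $s$ and $s_0|_{\Lambda_0}$ together define a section of $\pi$ extending $s$. By Lemma 5.4(i), the solution $\theta$ that it induces on any cover has $X_\theta(K)$ infinite. By Lemma 4.2, $M/K$ is PAC. ∎

**Corollary C.** Let $\pi:G=\Gamma*\Lambda\to\Lambda$ be the natural map, and let $j_1,j_2$ be the inclusions of the two factors. By Theorem B(c) and Lemma 5.3, it suffices to prove the following for projective $\Gamma$: the pair is semi-projective if and only if $\pi$ has a section $s$ with $s|_\Gamma=j_1$.

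Suppose that the pair is semi-projective, and let $V\in\mathcal N(\pi)$. Apply Lemma 4.1 with $\theta_0=j_2\bmod V$ and $\eta=j_1\bmod V$. It gives a section of $G/V\to\Lambda$ extending $j_1\bmod V$. There are only finitely many such sections, by the proof of Lemma 5.3. Passing to the inverse limit over $V$ gives $s$.

Conversely, suppose that $s$ exists. Let $A$ be a finite $\Lambda$-group and $c:\Gamma\to A$ a cocycle. Define $h:G\to A\rtimes\Lambda$ by
$$hj_1(\gamma)=(c(\gamma),\gamma),\qquad hj_2(\lambda)=(1,\lambda).$$
Then $hs$ is a section of $A\rtimes\Lambda\to\Lambda$. Its first coordinate is a cocycle extending $c$.

Finally, compose $s$ with the map $G\to\Gamma$ that is the identity on the first factor and trivial on the second. This is a retraction of $\Lambda$ onto $\Gamma$, and we take $N$ to be its kernel. ∎

## 8. Limits of Theorem B

**Ampleness alone does not suffice in (b).** Let $k$ be a PAC field of characteristic $0$ that is not algebraically closed, and let $K=\bigcup_n k((u^{1/n}))$. Then $K$ is Henselian, hence ample, and $\Lambda=\mathrm{Gal}(K)\cong\mathrm{Gal}(k)$ is projective. So $(\Lambda,\Lambda)$ is semi-projective. But $K/K$ is not PAC, because a Henselian PAC field is separably closed [FJ, §11.5].

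**Removing ampleness from (a) would solve the inverse Galois problem.** By Theorem A there is a PAC extension $M/\mathbb Q$ such that every finite group is a quotient of $\mathrm{Gal}(M)$. If $(\mathrm{Gal}(M),\mathrm{Gal}(\mathbb Q))$ were semi-projective, each of these quotient maps would extend to $\mathrm{Gal}(\mathbb Q)$.
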